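\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coroll}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\C{\mathbb C}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\res{\operatorname*{res}}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\CC{\mathcal C}
\def\AA{\mathcal A}
\def\bA{\mathbf A}
\def\bB{\mathbf B}
\def\bT{\mathbf T}
\def\QED{\textbf{Q.E.D.}\par\medskip}
\title{Riemann--Hilbert problems and isomonodromic tau functions for matrix chains with semiclassical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study an open chain of $L$ coupled matrices whose potentials have rational derivative and whose spectra may be confined by hard edges. To each matrix of the chain and each size $n$ we attach a Riemann--Hilbert problem whose dimension does not depend on $n$. It has a solution, necessarily unique, exactly when the $n$-th bimoment determinant is nonzero. A Christoffel--Darboux identity, a perfect duality and a rational differential equation follow without any further genericity condition. We then prove that the determinant equals, up to an explicit factor, the ratio $\tau_n/\tau_0$ of Jimbo--Miwa--Ueno tau functions. The identity holds for the coefficients, poles and hard edges of all the potentials at once. For $L=2$ it answers a question of Bertola and Marchal, and shows that joint gap probabilities of the two--matrix model are isomonodromic tau functions.
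\end{abstract}

\tableofcontents

\section{Introduction and setting}

The open chain of $L\ge 2$ Hermitian $n\times n$ matrices is defined by the weight
\begin{equation}\label{chain}
\exp\tr\Big(-\sum_{j=1}^L V_j(M_j)+\sum_{j=1}^{L-1}M_jM_{j+1}\Big)\prod_{j=1}^L dM_j .
\end{equation}
We let each $V_j'$ be rational, and we confine the spectrum of $M_j$ to a finite union of intervals $I_j$. By the Harish-Chandra--Itzykson--Zuber formula \cite{EM}, the partition function is a positive multiple, depending only on $n$ and $L$, of
\begin{equation}\label{moments}
\Delta_n=\det[\mu_{il}]_{0\le i,l<n},\qquad
\mu_{il}=\int_{I_1\times\dots\times I_L}x_1^i\,x_L^l\,e^{-\sum V_j(x_j)+\sum x_jx_{j+1}}\,dx .
\end{equation}
There is a unique monic polynomial $\pi_n(x_1)$ of degree $n$ orthogonal to $1,x_L,\dots,x_L^{n-1}$ exactly when $\Delta_n\neq0$. From Section \ref{secchain} on, the intervals are replaced by linear combinations of complex contours.

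Let $d_j$ be the number of poles of $V_j'$ on the sphere, counted with multiplicity, plus the number of hard edges of $M_j$. For $L=2$, Bertola \cite{B07} obtained Christoffel--Darboux identities and a dual pair of differential systems of rank $1+d_2$. His construction takes $n$ large enough and assumes that several infinite sequences of minors do not vanish. These are all the $\Delta_m$, an auxiliary sequence of mixed minors, and the principal minors of two associated functionals. He noted that the auxiliary condition is difficult to verify even for real potentials when hard edges are present. The asymptotic Riemann--Hilbert data and the isomonodromic system were only outlined.

We prove the following for every $L$, every node $k\in\{1,\dots,L\}$ and every $n\ge0$.
\begin{enumerate}
\item There is a Riemann--Hilbert problem in $x_k$, of size $d_1\cdots d_{k-1}+d_{k+1}\cdots d_L$, that is solvable if and only if $\Delta_n\ne0$ (Theorem \ref{thmRH}). For $k=1$ it characterizes $\pi_n$.
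\item The single condition $\Delta_n\neq 0$ gives the Christoffel--Darboux identity, the perfect duality and the differential equations.
\item The Jimbo--Miwa--Ueno tau function of this problem satisfies
\[
\frac{\tau_n}{\tau_0}=\frac{\Delta_n}{c^{\,n}\gamma^{\,n(n-1)/2}}
\]
(Theorem \ref{thmtau}). The factors $c,\gamma$ are explicit and do not involve the hard edges. The function $\tau_0$ has no zeros and does not depend on the contours.
\end{enumerate}
As in \cite{B07}, each $V_j'$ is assumed to have a pole at infinity.

\subsection{Connection to other Riemann--Hilbert problems}

For two matrices with polynomial potentials, Riemann--Hilbert problems were found by Kapaev \cite{Kap}, by Bertola, Eynard and Harnad \cite{BEH03}, and by Kuijlaars and McLaughlin \cite{KM}. Differential systems for polynomial chains appear in the appendix of \cite{BEH02}. Our jump matrix has the block form used by Daems and Kuijlaars \cite{DK} for multiple orthogonal polynomials of mixed type, and our Christoffel--Darboux formula is a relative of theirs.

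The new ingredient is the normalization at infinity. We replace the diagonal matrix of powers of $x$ by a matrix read off from the formal solutions of an auxiliary system. Only one formal solution of each auxiliary system depends on $n$ in this normalization, however many poles and hard edges there are. This is why no auxiliary minors occur.

\subsection{Connection to isomonodromic tau functions}

For one matrix, with semiclassical potential and hard edges, the partition function was identified with a tau function in \cite{BEH06,B09}. Bertola and Marchal \cite{BM} treated two matrices with polynomial potentials and contours running from infinity to infinity; see also \cite{DHL}. Their closing section asks for the extension to hard edges, with gap probabilities in view. Differential equations for the gap probabilities of coupled Gaussian matrices are known from \cite{AvM,TW}. To our knowledge Theorem \ref{thmtau} is new for $L=2$ when the second matrix has hard edges or finite poles, and for $L\ge3$ already with non-Gaussian polynomial potentials.

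The principle that a Schlesinger transformation multiplies a tau function by a finite determinant is due to Jimbo and Miwa \cite{JM}; it is developed in \cite{B09,BC,IMT}. We follow this principle, but give a direct computation, because our systems are ramified and resonant. The formal solutions come from stationary phase, as in the theory of the local Fourier transform \cite{Mal,Sab}.

The plan is as follows.
\begin{enumerate}
\item Section \ref{secchain} specifies the potentials and contours.
\item Section \ref{secbare} integrates out the matrices on either side of a node, one at a time.
\item Section \ref{secRH} solves the Riemann--Hilbert problem and derives the Christoffel--Darboux identity and the duality.
\item Section \ref{sectau} contains the deformation equations, the tau function and the gap probabilities.
\end{enumerate}
Two longer verifications are placed in the appendix.

\section{Semiclassical chains of type $BB$}\label{secchain}

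\subsection{Potentials and times}

Each node carries a finite set $S\subset\C$ and a potential
\begin{equation}
V=U+\sum_{b\in S}U_b,\qquad
U_b(x)=-\theta_b\log(x-b)+\sum_{m=1}^{r_b-1}\frac{t_{b,m}}{(x-b)^m}.
\end{equation}
We omit the index of the node when possible. Here $U$ is a polynomial without constant term, with
\[
U'=vx^r+\cdots,\qquad r\ge1,\quad v\ne0 .
\]
We require $t_{b,r_b-1}\neq0$ if $r_b\ge2$. A \textbf{hard edge} is a point with $r_b=1$ and $\theta_b=0$. Put
\[
B=\prod_{b\in S}(x-b)^{r_b},\qquad q=\deg B,\qquad d=r+q,\qquad \theta=\sum_{b\in S}\theta_b .
\]
The pairs $(V'B-B',B)$ are the reduced pairs of type $BB$ of \cite{B07}.

The \textbf{times} are the coefficients of $U$, the $t_{b,m}$ and the points $b$, at all nodes. The exponents $\theta_b$ are fixed. All statements are local in the times, so we let these range over a small polydisc. The symbol $\delta$ denotes the differential in the times at fixed $x$. We write $[x^{-1}]$ for the coefficient of $x^{-1}$ in an expansion at infinity, so that $\res_\infty=-[x^{-1}]$.

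\subsection{Definition of the contours}

A contour is a piecewise smooth path carrying a continuous branch of $V$ and meeting $S$ only at its ends. It may be closed, provided $e^{-V}$ returns to its initial value. Otherwise each end is straight and is of one of three kinds:
\begin{enumerate}
\item it goes to infinity;
\item it goes to a point with $r_b\ge2$, inside an open sector where $e^{-V}$ decays exponentially;
\item it goes to a point with $r_b=1$ and $\Re\theta_b>-1$.
\end{enumerate}
Finite ends move with the points $b$. In (\ref{moments}) we replace the integral by a finite sum
\[
\sum_\nu\varkappa_\nu\int_{\Gamma_1^\nu\times\dots\times\Gamma_L^\nu}
\]
with arbitrary constants $\varkappa_\nu$, and we set $\Delta_0=1$.

Fix a node $k$. We make two standing assumptions.
\begin{itemize}
\item[(C)] For some $\epsilon>0$, on each product of contours,
\[
-\sum_j\Re U_j(x_j)+\sum_j|x_jx_{j+1}|\le \mathrm{const}-\epsilon\sum_j|x_j|^{r_j+1}.
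\]
\item[(Q)] For each run of consecutive nodes with $r_j=1$ that does not contain $k$, the tridiagonal matrix with diagonal entries $v_j$ and neighbouring entries $-1$ is invertible.
\end{itemize}
Condition (C) ensures convergence. It survives small changes of the times and small rotations of the rays. If no two neighbouring nodes both have $r_j=1$, then (Q) is automatic, and so is (C) for rays inside the sectors of decay. For $L=2$, (Q) always holds.

\begin{lemma}\label{lemchi}
There is a polynomial $\chi$, whose coefficients are one-forms in the times, such that $\chi(b)=\delta b$ for $b\in S$ and $\Pi:=\delta V+\chi V'$ is a polynomial. Let $H$ be $e^{-V}$ times a function holomorphic near a contour $\Gamma$ and its finite ends. Suppose $H$ decays rapidly along the rays of $\Gamma$, locally uniformly in direction and in the times. Then
\begin{equation}\label{parts}
\int_\Gamma (BH)'\,dx=0,\qquad \delta\int_\Gamma H\,dx=\int_\Gamma\big(\delta H+(\chi H)'\big)\,dx .
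\end{equation}
\end{lemma}
\textbf{Proof.}
At a pole $b$ of $V'$ the function $-\delta V/V'$ is regular and takes the value $\delta b$. Choose $\chi$ to agree with it modulo $(x-b)^{r_b}$, and impose $\chi(b)=\delta b$ at the hard edges. Then $\Pi$ has no finite poles.

The first identity holds because $BH$ vanishes at the ends. For the second, near a finite end $b$ we differentiate at fixed $x-b$, which adds $\delta b\,H'$ to the integrand. We may then replace $\delta b$ by $\chi$, since $(\chi-\delta b)H$ vanishes at $b$. \QED

\section{Bare systems and their Fourier--Laplace transforms}\label{secbare}

The next definition records what remains of one side of the chain after it has been integrated out. All coefficients are holomorphic in the times.

\begin{definition}\label{defbare}
A \textbf{bare system} of rank $D$ in the variable $x$ consists of the following data.
\begin{itemize}
\item[(a)] Two $D\times D$ matrices $\AA$ and $\Omega$, polynomial in $x$, the second being a one-form in the times. A solution is a row $\varphi$ with $\varphi'=\varphi\AA$ and $\delta\varphi=\varphi\Omega$. On columns we put $\partial=\partial_x+\AA$ and $\nabla=\delta+\Omega$.
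\item[(b)] Finitely many formal solutions
\[
\varphi_\alpha=e^{T_\alpha(\zeta)}\zeta^{\rho_\alpha}\iota_\alpha(\zeta),\qquad \zeta^{m_\alpha}=x,\qquad \sum_\alpha m_\alpha=D .
\]
Here $T_\alpha$ is a polynomial of degree at most $2m_\alpha$ without constant term, $\rho_\alpha$ is a constant, and $\iota_\alpha$ is a row with entries in $\C((\zeta^{-1}))$. The map $\iota:f\mapsto(\iota_\alpha f)_\alpha$ is required to be a bijection
\[
\Lambda_0:=x^{-1}\C[[x^{-1}]]^D\ \longrightarrow\ \bigoplus_\alpha\zeta^{-1}\C[[\zeta^{-1}]] .
\]
\item[(c)] A distinguished index $\alpha=0$, nonvanishing functions $c,\gamma$ of the times, and columns $f_0,f_1,\ldots\in\C[x]^D$ such that
\[
\iota_0f_i=c\gamma^i\zeta^i\big(1+O(\zeta^{-1})\big),\qquad \iota_\alpha f_i=O(\zeta^{-1})\quad(\alpha\ne0).
\]
\end{itemize}
\end{definition}

The \textbf{trivial} system has $D=1$, $\AA=\Omega=0$, $\varphi_0=1$ and $f_i=x^i$. We draw three consequences from the definition.

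\emph{Lattices.} The map $\iota$ identifies $\C((x^{-1}))^D$ with $\bigoplus_\alpha\C((\zeta^{-1}))$. Define
\[
\Lambda_n=\{f:\ \iota_0f=O(\zeta^{n-1}),\ \ \iota_\alpha f=O(\zeta^{-1})\text{ for }\alpha\neq0\},
\]
and let $P_n$ be the span of $f_0,\dots,f_{n-1}$. By (c),
\begin{equation}\label{lattice}
\Lambda_n=P_n\oplus\Lambda_0,\qquad \Lambda_n\cap\C[x]^D=P_n .
\end{equation}
Let $E_n$ be the matrix whose columns are the preimages under $\iota$ of the monomials $\zeta^i$. We take $n\le i<n+m_0$ in the summand $\alpha=0$, and $0\le i<m_\alpha$ in the others. These columns are a basis of $x\Lambda_n$ over $\C[[x^{-1}]]$. Hence $\det E_n$ is $x^n$ times a unit of that ring.

\emph{Fundamental matrices.} Listing each $\varphi_\alpha$ at all $m_\alpha$ determinations of $\zeta$ gives a square matrix $\wh\Phi$. Let $T$ be the corresponding diagonal matrix of the $T_\alpha$. Then
\begin{equation}\label{model}
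\wh\Phi E_n=e^{T}\,C_n\,x^{\varrho_n},
\end{equation}
where $C_n$ is a constant invertible matrix made of Vandermonde blocks, and $\varrho_n$ is constant and diagonal. Thus $\wh\Phi$ is invertible, and the two equations in (a) are compatible. They therefore have a fundamental matrix $\Phi$ that is entire in $x$ and holomorphic in the times.

\emph{The leading coefficient.} Under $\iota$, the operator $\partial$ becomes $\partial_x+dT_\alpha/dx+\rho_\alpha/(m_\alpha x)$. It therefore maps $x\Lambda_0$ into $x^2\Lambda_0$, so $\AA=\AA_1x+\AA_0$. The action of $x^{-1}\partial$ on $x\Lambda_0/\Lambda_0$ is $\AA_1$, and it is triangular in the monomials. Hence the eigenvalues of $\AA_1$ are the numbers
\[
\lambda_\alpha=\lim_{x\to\infty}x^{-1}\,dT_\alpha/dx .
\]

\begin{proposition}\label{propstep}
Take a bare system of rank $D$ in the variable $y$ and a potential $V(y)$. If $r=1$, assume $v\neq\lambda_\alpha$ for all $\alpha$. Then there is a bare system of rank $dD$ in the variable $x$, marked by tildes, with the following properties.
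\begin{enumerate}
\item Let $\varphi$ be a solution and $\Gamma$ a contour along which $\varphi e^{xy-V}$ decays as in Lemma \ref{lemchi}. Then there is a solution $\wt\varphi$ such that
\[
\wt\varphi(x)\wt f_i(x)=\int_\Gamma\varphi(y)f_i(y)\,e^{xy-V(y)}\,dy\qquad(i\ge0).
\]
Its entries are $\C[x]$-combinations of such integrals with polynomial columns in place of $f_i$.
\item Each $\wt\lambda$ is $0$ or, if $r=1$, one of the numbers $1/(v-\lambda_\alpha)$.
\item Write $m,\rho,\lambda$ for the data with $\alpha=0$. Let $g^{mr}=1/v$ if $r\geq2$, and $g^{m}=1/(v-\lambda)$ if $r=1$. With $x=\zeta^{mr}$, expand the critical value of $xy+T_0(y^{1/m})-U(y)$ at $y^{1/m}\sim g\zeta$ as $\wt T_0(\zeta)+\sigma+O(\zeta^{-1})$. Then
\begin{equation}\label{constants}
\begin{gathered}
\wt m=mr,\qquad \wt\rho=\rho+m\theta+\tfrac12m(1-r),\\
\wt\gamma=\gamma g,\qquad \wt c=c\,\sqrt{2\pi/r}\;g^{\rho+m\theta+m/2}\,e^{\sigma}.
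\end{gathered}
\end{equation}
\end{enumerate}
\end{proposition}
(The proof is in Appendix \ref{appstep}.)

Start from the trivial system in $x_L$ and apply the proposition with $V_L,\dots,V_{k+1}$. This gives the \textbf{right system} in $x=x_k$. Starting from $x_1$ and using $V_1,\dots,V_{k-1}$ gives the \textbf{left system}. We mark their data by $+$ and $-$ respectively. Their ranks are
\[
D_+=d_{k+1}\cdots d_L,\qquad D_-=d_1\cdots d_{k-1}.
\]
Every step is legitimate. By item 2, each number $v-\lambda_\alpha$ that occurs with $r=1$ is a finite continued fraction in the $v_j$, that is, a ratio of determinants from (Q). The required decay follows from (C) by freezing the variables not yet integrated. By (\ref{constants}), $c_\pm$ and $\gamma_\pm$ depend only on the polynomials $U_j$ and the total exponents $\theta$ of the nodes.

\section{Dual Riemann--Hilbert problems}\label{secRH}

From now on $V,U,S,B,\chi$ refer to node $k$. Let $\Sigma$ be the union of its contours. After merging repeated contours and deforming, we may assume that they cross in finitely many points.

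By Proposition \ref{propstep}, each term $\nu$ of the moment functional gives solutions $\varphi^\nu_\pm$. Put the $D_-\times D_+$ weight $\varkappa_\nu e^{-V}(\varphi_-^\nu)^t\varphi_+^\nu$ on $\Gamma_k^\nu$ and add over $\nu$. The result has the form
\begin{equation}\label{weight}
W=e^{-V}\Phi_-^t\,K\,\Phi_+ ,
\end{equation}
where on each contour $K$ is independent of $x$ and of the times. For polynomial columns $p,s$ we set
\[
\langle p|s\rangle=\int_\Sigma p^tWs\,dx,\qquad\text{so that}\qquad \langle f_i^-|f_l^+\rangle=\mu_{il}.
\]
Finally, let $\mathbf E_n=\diag\big((E_n^-)^t,(E_n^+)^{-1}\big)$.

\begin{definition}
Problem $\mathrm{RH}_n$ asks for a square matrix $Y$ of size $D_-+D_+$, holomorphic off $\Sigma$, with the following properties.
\begin{enumerate}
\item Its boundary values from the left and right satisfy
\[
Y(x_+)=Y(x_-)\begin{pmatrix}1&-2\pi\mathrm i\,W(x)\\0&1\end{pmatrix}.
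\]
\item $Y=o(|x-x_0|^{-1})$ at each finite end, corner or crossing $x_0$ of $\Sigma$.
\item At infinity $Y$ has an asymptotic Laurent expansion of the form $(1+O(x^{-1}))\,\mathbf E_n$.
\end{enumerate}
\end{definition}

\subsection{Solvability}

\begin{theorem}\label{thmRH}
Problem $\mathrm{RH}_n$ has a solution if and only if $\Delta_n\ne0$. The solution $Y_n$ is unique, and its determinant is a nonzero constant in $x$. If $k=1$, then $(Y_n)_{11}=\pi_n$.
\end{theorem}
\textbf{Proof.}
Introduce the Cauchy transforms
\[
\CC=\int_\Sigma\frac{W(\xi)\,d\xi}{x-\xi},\qquad
\CC[p]=\int_\Sigma\frac{p^tW\,d\xi}{x-\xi},\qquad
\CC^*[s]=\int_\Sigma\frac{Ws\,d\xi}{x-\xi},
\]
and the matrix $X=\left(\begin{smallmatrix}1&\CC\\0&1\end{smallmatrix}\right)$. The transforms have expansions in $x^{-1}$, valid up to $\Sigma$ because the rays can be rotated. We use the same symbols for these expansions.

By Liouville's theorem, the rows of polynomial growth that satisfy conditions 1 and 2 are the polynomial combinations of the rows of $X$. Equivalently, they are the rows
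\begin{equation}\label{rows}
u=(p^t,\ \CC[p]+g^t),\qquad p\in\C[x]^{D_-},\quad g\in\C[x]^{D_+}.
\end{equation}

For any row $u=(a^t,h^t)$ of Laurent series, put $\ell_u(f)=[x^{-1}]\,h^tf$. Since the columns of $E_n^\pm$ are a basis of $x\Lambda_n^\pm$, for each integer $j$ we have
\begin{equation}\label{criterion}
u\,\mathbf E_n^{-1}=O(x^{j-1})\iff a\in x^j\Lambda_n^-\ \text{ and }\ \ell_u=0\text{ on }x^{-j}\Lambda_n^+ .
\end{equation}
For a row (\ref{rows}), $\ell_u(s)=\langle p|s\rangle$ on polynomial columns $s$. Also, $\ell_u$ vanishes on $\Lambda_0^+$ exactly when $g=0$.

Let $\mathcal R_j$ be the space of rows (\ref{rows}) satisfying (\ref{criterion}). By (\ref{lattice}),
\begin{equation}\label{kernel}
\mathcal R_0\simeq\{p\in P_n^-:\ \langle p|P_n^+\rangle=0\}.
\end{equation}
Thus $\mathcal R_0=0$ if and only if $\Delta_n\ne0$.

Next we bound $\dim\mathcal R_1$ from below. The polynomial columns $p$ in $x\Lambda_n^-$ form a space of dimension $\dim(x\Lambda_n^-/\Lambda_0^-)=n+D_-$. Any constant $g$ makes $\ell_u$ vanish on $x^{-1}\Lambda_0^+$. Vanishing on $x^{-1}\Lambda_n^+$ then imposes $n$ further linear conditions. Hence $\dim\mathcal R_1\ge D_-+D_+$.

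The map sending $u\in\mathcal R_1$ to the constant term of $u\,\mathbf E_n^{-1}$ has kernel $\mathcal R_0$. If $\Delta_n\neq0$, it is therefore a bijection onto $\C^{D_-+D_+}$. The preimages of the unit vectors are the rows of the unique solution.

Conversely, let $Y$ be a solution. Then $Y=RX$ with $R$ polynomial. So $\det Y=\det R$ is a polynomial, and by condition 3 it has a nonzero limit at infinity. It is thus a nonzero constant, and $R^{-1}$ is polynomial. For $u\in\mathcal R_0$, the row $uY^{-1}$ is polynomial and $O(x^{-1})$, hence zero. Therefore $\Delta_n\neq0$.

If $k=1$, then $E_n^-=x^n$, so the first entry $p$ of the first row is monic of degree $n$. The second block $h^t$ of that row satisfies $h^tE_n^+=O(x^{-1})$. This gives $\langle p|P_n^+\rangle=0$, so $p=\pi_n$. \QED

We write $Y_n=R_nX$. The polynomial matrix $R_n$ solves a nondegenerate finite linear system, so it is holomorphic in the times where $\Delta_n\neq0$. For $n=0$ it is constant in $x$.

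\subsection{The Christoffel--Darboux identity}

Let $\Delta_n\neq0$. Choose bases $p_i$ of $P_n^-$ and $s_i$ of $P_n^+$ with $\langle p_i|s_l\rangle=\delta_{il}$. They need not be triangular, so no smaller determinant is involved. Put
\[
u_i=\big(p_i^t,\ \CC[p_i]\big),\qquad w_i=\begin{pmatrix}\CC^*[s_i]\\-s_i\end{pmatrix}.
\]

\begin{theorem}\label{thmCD}
For $x,z\notin\Sigma$,
\begin{equation}\label{CD}
Y_n(z)^{-1}Y_n(x)=X(z)^{-1}X(x)+(x-z)\sum_{i=0}^{n-1}w_i(z)\,u_i(x).
\end{equation}
\end{theorem}
\textbf{Proof.}
Fix $z$ and call the right side $H(x)$. Its rows have the form (\ref{rows}), and $H(z)=1$. We check that the rows of $H(x)/(x-z)$ satisfy (\ref{criterion}) with $j=0$.

Their first blocks lie in $\Lambda_0^-+P_n^-=\Lambda_n^-$. Their second blocks are $O(x^{-1})$, so the associated functionals vanish on $\Lambda_0^+$. On $s_l$ these functionals take the values
\[
[x^{-1}]\begin{pmatrix}\CC(x)-\CC(z)\\1\end{pmatrix}\frac{s_l(x)}{x-z}+w_l(z)
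=\begin{pmatrix}-\CC^*[s_l](z)\\ s_l(z)\end{pmatrix}+w_l(z)=0 .
\]
Hence $HY_n^{-1}$ is a bounded polynomial, and so a constant. Setting $x=z$ shows that the constant is $Y_n(z)^{-1}$. \QED

For the Hermitian chain, $W=e^{-V}\varphi_-^t\varphi_+$ has rank one. The lower left block of (\ref{CD}) then expresses the Eynard--Mehta kernel \cite{EM} of $M_k$:
\[
e^{-V(x)}\sum_{i=0}^{n-1}(\varphi_-p_i)(x)\,(\varphi_+s_i)(z)
=\frac{e^{-V(x)}}{z-x}\,\big(0,\ \varphi_+(z)\big)\,Y_n(z)^{-1}Y_n(x)\begin{pmatrix}\varphi_-^t(x)\\0\end{pmatrix}.
\]

\subsection{Ladder matrices and perfect duality}

Reversing the chain exchanges the left and right systems and transposes $W$. We denote the objects of the reversed chain, at the same node, by a check.

\begin{proposition}
Let $\Delta_n\neq0$.
\begin{enumerate}
\item If $n'>n$ and $\Delta_{n'}\ne0$, then $Y_{n'}Y_n^{-1}$ is a polynomial of degree at most $n'-n$.
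\item With $J=\left(\begin{smallmatrix}0&-1_{D_-}\\1_{D_+}&0\end{smallmatrix}\right)$, we have $Y_n(x)\,J\,\check Y_n(x)^t=J$.
\end{enumerate}
\end{proposition}
\textbf{Proof.}
The matrix in item 1 is the polynomial $R_{n'}R_n^{-1}$. The inclusions $\Lambda_n^\pm\subset\Lambda_{n'}^\pm\subset x^{n'-n}\Lambda_n^\pm$ give $\mathbf E_{n'}\mathbf E_n^{-1}=O(x^{n'-n})$, which bounds its degree.

For item 2, direct multiplication gives $XJ\check X^t=J$ and $\mathbf E_nJ\check{\mathbf E}_n^t=J$. By the first identity the product $Y_nJ\check Y_n^t$ is polynomial. By the second it tends to $J$. \QED

\section{Isomonodromic deformations and the tau function}\label{sectau}

\subsection{Differential and deformation equations}

Where $\Delta_n\neq0$, define
\[
Z=\diag\big(e^{-V}\Phi_-^t,\ \Phi_+^{-1}\big),\qquad \Psi_n=Y_nZ,\qquad
\bA_n=\Psi_n'\Psi_n^{-1},\qquad \bB_n=\delta\Psi_n\,\Psi_n^{-1}.
\]
A star in place of $n$ refers to $\Psi_*=XZ$. Thus $\Psi_n=R_n\Psi_*$, and $\Psi_0$ differs from $\Psi_*$ by a left factor constant in $x$.

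We call \emph{irregular} the point $\infty$ and the points $b\in S$ with $r_b\ge2$. At such a point $b$ we form $\wh\Psi_{n,b}$ by replacing $Y_n$ with its asymptotic expansion. At $\infty$ we also replace $\Phi_\pm$ by $\wh\Phi_\pm$. Condition 3 and (\ref{model}) give
\begin{equation}\label{formal}
\begin{aligned}
\wh\Psi_{n,b}&=G_b\,e^{\bT_b},& \bT_b&=\diag(-U_b\,1_{D_-},\,0),\\
\wh\Psi_{n,\infty}&=G_\infty\,x^{\boldsymbol\varrho}\,\mathbf C\,e^{\bT_\infty},& \bT_\infty&=\diag(T_--U,\,-T_+).
\end{aligned}
\end{equation}
Here $G_b$ is an invertible power series in $x-b$, and $G_\infty=1+G_1x^{-1}+\cdots$. The matrices $\boldsymbol\varrho$ (diagonal) and $\mathbf C$ do not depend on $x$ or on the times.

\begin{proposition}\label{propODE}
The jumps of $\Psi_n$ are independent of $x$, $n$ and the times. The matrices $B\bA_n$ and $\bB_n+\chi\bA_n$ are polynomial in $x$. The formal solutions (\ref{formal}) satisfy the same equations $\Psi'=\bA_n\Psi$ and $\delta\Psi=\bB_n\Psi$.
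\end{proposition}
\textbf{Proof.}
By (\ref{weight}) the jump on $\Sigma$ is $\left(\begin{smallmatrix}1&-2\pi\mathrm iK\\0&1\end{smallmatrix}\right)$. Across the cuts of $e^{-V}$ it is a constant diagonal matrix.

Let $\mathfrak d$ be either $B\partial_x$ or $\delta+\chi\partial_x$, and let $h$ be $B$ or $\chi$ accordingly. Since $BV'$ and $\Pi$ are polynomials, $\mathfrak dZ\,Z^{-1}=\diag(N_-,-N_+)$ with $N_\pm$ polynomial. Also $\mathfrak dW=N_-W+WN_+$. Apply (\ref{parts}) to $W(\xi)/(x-\xi)$ to obtain
\[
\mathfrak d\,\CC=\int_\Sigma\frac{(\mathfrak dW)(\xi)}{x-\xi}\,d\xi
+\int_\Sigma W(\xi)\,\frac{h(\xi)+h'(\xi)(x-\xi)-h(x)}{(x-\xi)^2}\,d\xi .
\]
The last kernel is a polynomial in $x$. Hence $\mathfrak d\,\CC-N_-\CC-\CC N_+$ is a polynomial. This is the off-diagonal block of $\mathfrak d\Psi_*\,\Psi_*^{-1}$, which is therefore polynomial. Multiplication of $\Psi_*$ by $R_n$ preserves this property.

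The expansions of $\CC$ are locally uniform in the times and can be differentiated termwise, so they satisfy the same identities as $\CC$. Finally, $\wh\Phi_\pm$ satisfy the same equations as $\Phi_\pm$. \QED

These are the deformation equations of Jimbo, Miwa and Ueno \cite{JMU}, and we use the word \emph{isomonodromic} in this sense. As in \cite{BMo,BM}, the leading coefficients need not have distinct eigenvalues.

\subsection{The tau function}

At each irregular point put $\Theta_{n,b}=\wh\Psi_{n,b}\,\delta\bT_b\,\wh\Psi_{n,b}^{-1}$. This is a Laurent series in the local coordinate. At $\infty$ the reason is that $\wh\Phi^{-1}\delta T\,\wh\Phi=\iota^{-1}\delta T\,\iota$, where on the right $\delta T$ acts by multiplication on $\bigoplus\C((\zeta^{-1}))$.

\begin{definition}
The Jimbo--Miwa--Ueno form is
\begin{equation}\label{JMUform}
\omega_n=\frac12\sum_{b\in S,\ r_b=1}\delta b\,\res_b\tr\bA_n^2-\sum_{b\ \mathrm{irregular}}\res_b\tr(\bA_n\Theta_{n,b}).
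\end{equation}
\end{definition}

To compare with the usual expression, write each formula in (\ref{formal}) as $G\,\Xi$, and put $\Theta^0=\delta\Xi\,\Xi^{-1}$. Then
\[
\tr(\bA\Theta)=\tr(G^{-1}G'\Theta^0)+\tr(\Xi^{-1}\Xi'\,\delta\bT).
\]
The last term contains only powers below $-1$ at a finite point, and only powers above $-1$ at infinity. So it has no residue, and an irregular point contributes
\begin{equation}\label{usual}
-\res\tr(G^{-1}G'\,\Theta^0),
\end{equation}
as in \cite{JMU}.

\begin{theorem}\label{thmtau}
The form $\omega_0$ is holomorphic and closed. It does not depend on the contours or on the constants $\varkappa_\nu$. Write $\omega_0=\delta\log\tau_0$, and put $c=c_-c_+$ and $\gamma=\gamma_-\gamma_+$. Then for every $n$, wherever $\Delta_n\ne0$,
\begin{equation}\label{main}
\omega_n=\delta\log\tau_n,\qquad \tau_n=\tau_0\,\frac{\Delta_n}{c^{\,n}\gamma^{\,n(n-1)/2}} .
\end{equation}
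Thus $\tau_n$ is holomorphic in the times and vanishes exactly where $\mathrm{RH}_n$ has no solution.
\end{theorem}
\textbf{Proof.}
We have $\omega_0=\omega_*$. The matrices $\bA_*$ and $\Theta_{*,b}$ are block triangular, and their diagonal blocks do not involve $\CC$. So $\omega_0$ is independent of the contours and of $\varkappa$. Its closedness is proved in Appendix \ref{appclosed}. Write $R=R_n$.

\emph{Step 1: reduction to one residue.} We have
\[
\bA_n=R(\bA_*+R^{-1}R')R^{-1},\qquad \Theta_{n,b}=R\,\Theta_{*,b}R^{-1}.
\]
An irregular point therefore contributes $-\res_b\tr(R^{-1}R'\Theta_{*,b})$ to $\omega_n-\omega_0$. If $b$ is finite, we may replace $\Theta_{*,b}$ by $\bB_*$, because their difference $\delta G_b\,G_b^{-1}$ is regular.

A point with $r_b=1$ contributes $\delta b\,\res_b\tr(R^{-1}R'\bA_*)$. By Proposition \ref{propODE} and $\chi(b)=\delta b$, the matrix $\bB_*+\delta b\,\bA_*$ is regular at $b$. So this contribution is again $-\res_b\tr(R^{-1}R'\bB_*)$.

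The residue theorem now gives
\begin{equation}\label{step1}
\omega_n-\omega_0=\res_\infty\tr\big(R^{-1}R'\,(\bB_*-\Theta_{*,\infty})\big).
\end{equation}

\emph{Step 2: the two factors.} Differentiating (\ref{CD}) in $x$ at $x=z$ gives
\[
X^{-1}R^{-1}R'X=\sum_iw_iu_i .
\]
For a bare system, the equation $\delta\varphi_\alpha=\varphi_\alpha\Omega$ says that $\Omega-\iota^{-1}\delta T\,\iota=\iota^{-1}\delta\iota$. Set
\[
Q_+=\iota_+^{-1}\delta\iota_+,\qquad Q_-=\iota_-^{-1}\delta\iota_--\delta(V-U).
\]
Computing $\bB_*$ from the formal solution at infinity, we find
\[
X^{-1}(\bB_*-\Theta_{*,\infty})X=\begin{pmatrix}Q_-^t&\delta\CC\\0&-Q_+\end{pmatrix}.
\]
Hence (\ref{step1}) becomes
\begin{equation}\label{step2}
\omega_n-\omega_0=\sum_{i=0}^{n-1}[x^{-1}]\Big(p_i^t\,\delta\CC\,s_i-\CC[p_i]\,Q_+s_i-(Q_-p_i)^t\,\CC^*[s_i]\Big).
\end{equation}
Each of the three sums depends only on the tensor
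\[
\sum_ip_i\otimes s_i=\sum_{i,l}(\mu^{-1})_{li}\,f_i^-\otimes f_l^+,\qquad \mu=[\mu_{il}]_{0\le i,l<n}.
\]
We may therefore choose the dual bases differently in each sum.

\emph{Step 3: evaluation.} In the second sum take $s_l=f_l^+$. The functional $f\mapsto[x^{-1}]\,\CC[p_l]f$ equals $\langle p_l|f\rangle$ on polynomials and vanishes on $\Lambda_0^+$. By (\ref{lattice}) it vanishes on $\Lambda_l^+$, and it takes the value $1$ on $f_l^+$. Definition \ref{defbare}(c) gives
\[
Q_+f_l^+=\iota_+^{-1}\delta(\iota_+f_l^+)-\delta f_l^+\ \in\ \delta\log(c_+\gamma_+^l)\,f_l^+-\delta f_l^++\Lambda_l^+ .
\]
So the second sum, with its sign, equals
\[
\sum_{i,l}(\mu^{-1})_{li}\langle f_i^-|\delta f_l^+\rangle-\sum_l\delta\log(c_+\gamma_+^l).
\]

In the third sum take $p_i=f_i^-$. Since $\delta(V-U)=O(x^{-1})$, the column $\delta(V-U)f_i^-$ lies in $x^{-1}\Lambda_{i+1}^-\subset\Lambda_i^-$ and contributes nothing. The same argument as before gives
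\[
\sum_{i,l}(\mu^{-1})_{li}\langle\delta f_i^-|f_l^+\rangle-\sum_i\delta\log(c_-\gamma_-^i).
\]

Finally $\mu_{il}=[x^{-1}]\,(f_i^-)^t\,\CC\,f_l^+$, so
\[
\delta\mu_{il}=[x^{-1}]\,(f_i^-)^t\,\delta\CC\,f_l^++\langle\delta f_i^-|f_l^+\rangle+\langle f_i^-|\delta f_l^+\rangle .
\]
Adding the three sums in (\ref{step2}) yields
\[
\omega_n-\omega_0=\tr(\mu^{-1}\delta\mu)-\sum_{i=0}^{n-1}\delta\log(c\gamma^i),
\]
which is (\ref{main}). \QED

\begin{remark}\rm
For $L=2$ and $k=1$, formulas (\ref{constants}) and (\ref{main}) give
\[
\frac{\tau_n}{\tau_0}=\mathrm{const}\cdot v^{\,n(n+2\theta)/(2r)}\,e^{-n\sigma}\,\Delta_n .
\]
Here $v,r,\theta$ belong to $V_2$, and $\sigma$ is the constant term of the critical value of $xy-U_2(y)$ expanded in $x^{1/r}$. For $V_2=vy^2/2$ on the whole line, the right side is a constant times the Hankel determinant of $e^{-V_1+x^2/(2v)}$, in agreement with \cite{BEH06}.

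In \cite{BM} the tau differential is measured against the full bare solution instead of its exponential part. That convention makes $\tau_0=1$ and changes the elementary factor.
\end{remark}

\begin{remark}\rm
We have not computed the Stokes matrices, and none of the arguments uses them. Nor have we integrated $\omega_0$ in closed form. By (\ref{JMUform}) it is determined by finitely many terms of the stationary phase expansions.
\end{remark}

\subsection{Gap probabilities}

Consider the Hermitian chain (\ref{chain}) with real potentials having no real singularities, and assume (C) on $\mathbb R^L$. The matrices in (Q) are then positive definite. Let each $I_j$ be a nonempty finite union of intervals, and treat the finite endpoints as hard edges. Let $\mathcal P_n$ be the probability that the spectrum of $M_j$ lies in $I_j$ for every $j$.

\begin{coroll}
Problem $\mathrm{RH}_n$ is solvable for every $n$ and at every node. As a function of the endpoints, $\mathcal P_n=\mathrm{const}\cdot\tau_n/\tau_0$.

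For $L=2$ and $k=1$, the function $\tau_0$ does not depend on the endpoints, so $\mathcal P_n=\mathrm{const}\cdot\tau_n$. For an endpoint $b$ of $I_1$ and an endpoint $a$ of $I_2$,
\begin{equation}\label{gap}
\partial_b\log\mathcal P_n=\tfrac12\res_b\tr\bA_n^2,\qquad \partial_a\log\mathcal P_n=(G_1)_{aa}.
\end{equation}
The index $a$ labels the entry $-ax$ of $\bT_\infty$.
\end{coroll}
\textbf{Proof.}
The determinant $\Delta_n$ is a positive multiple of the integral of a positive function, so Theorem \ref{thmRH} applies. The probability $\mathcal P_n$ is $\Delta_n$ divided by its value for $I_j=\mathbb R$. Since $c$ and $\gamma$ do not involve the endpoints, the first paragraph follows from (\ref{main}).

Let $L=2$ and $k=1$. The diagonal blocks of $\bA_*$ are regular at $b$, so $\omega_0(\partial_b)=0$.

For the endpoint $a$ we use the notation of Appendix \ref{appstep}, with $g=B_2/(y-a)$. Then $V_2'g$ is a polynomial, and $g$ vanishes to the full order at the other zeros of $B_2$. Integration by parts gives $F[g]=0$ for every formal transform except the one attached to $a$. For that one it gives $F[g]=g(a)\,e^{ax-V_2(a)}$.

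So $\wh\Phi_+$ maps a certain column, constant in $x$, to $e^{ax}$ times the unit vector with index $a$. It follows that $(\wh\Phi_+'\wh\Phi_+^{-1})_{aa}=a$. The only nonzero entry of $\partial_a\bT_\infty$ is $-x$, in position $aa$. Hence $\omega_0(\partial_a)=-\res_\infty(ax)=0$. Formulas (\ref{gap}) now follow from (\ref{JMUform}) and (\ref{usual}). \QED

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{propstep}}\label{appstep}

Here $\partial,\nabla,\iota,\Lambda_0$ belong to the given system in the variable $y$.

\paragraph{The new equations.}
Call \emph{transform} a linear map $F$, from $\C[y]^D$ to functions or formal series in $x$, that satisfies
\begin{align}
F(f)'&=F(yf),\label{T1}\\
xF(Bf)&=F\big(V'Bf-\partial(Bf)\big),\label{T2}\\
\delta\big(F(f)\big)&=F\big(\nabla f+\partial(\chi f)-\Pi f\big)+xF(\chi f).\label{T3}
\end{align}
By Lemma \ref{lemchi}, $F(f)=\int_\Gamma\varphi f\,e^{xy-V}dy$ is a transform.

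Let $(\cdot)_+$ and $(\cdot)_-$ denote the polynomial part at infinity and the remainder. Put
\[
\mathcal Dg=(V'g)_+-\partial g .
\]
This operator raises degrees by $r$. It multiplies the leading coefficient by $v$ if $r\ge2$, and by $v-\AA_1$ if $r=1$. Both are invertible. Hence each polynomial column is uniquely $f=\mathcal Dg+f^0$ with $\deg f^0<r$.

By (\ref{T2}), the quantity
\[
F[g]:=xF(g)-F(\mathcal Dg)
\]
depends only on $g$ modulo $B$. Let $e_1,\dots,e_D$ be the unit columns. Let $\varphi^F$ be the row of length $dD$ formed by the $F(y^ie_l)$ with $i<r$ and the $F[y^ie_l]$ with $i<q$.

We have $F(f)=xF(g)-F[g]+F(f^0)$. Induction on the degree therefore produces a column $\jmath f\in\C[x]^{dD}$, the same for all $F$, such that
\[
F(f)=\varphi^F\,\jmath f .
\]
By (\ref{T1}) and (\ref{T3}), the derivatives of the entries of $\varphi^F$ are $\C[x]$-combinations of values of $F$, by formulas that do not depend on $F$. So there are polynomial matrices $\wt\AA,\wt\Omega$ for which every $\varphi^F$ is a solution. Setting $\wt f_i=\jmath f_i$ proves item 1.

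\paragraph{Formal transforms at infinity.}
The Laplace expansion of an integral at a nondegenerate saddle commutes with derivatives in parameters and annihilates total derivatives. It therefore defines a transform.

Fix $\alpha$, and write $m=m_\alpha$, $y=\eta^m$ and $x=\zeta^{mr}$. The phase $xy+T_\alpha(\eta)-U(y)$ has a saddle at $\eta=g_\alpha\zeta(1+O(\zeta^{-1}))$, with $g_\alpha$ defined as in item 3. Its second derivative in $y$ there is $-(rx/y)(1+O(\zeta^{-1}))$. Corrections to the Gaussian term have relative order $\zeta^{-m(r+1)}$.

The rest of the integrand is $\eta^{\rho_\alpha}(\iota_\alpha f)\,e^{U-V}$, where $e^{U-V}=y^\theta(1+O(y^{-1}))$. Integrating it term by term gives
\begin{equation}\label{saddleinf}
F_\alpha(f)=e^{\wt T_\alpha}\zeta^{\wt\rho_\alpha}\,I_\alpha(\iota_\alpha f),\qquad
I_\alpha(\eta^i)=C_\alpha\,g_\alpha^i\,\zeta^i\big(1+O(\zeta^{-1})\big).
\end{equation}
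Here $\wt T_\alpha+\sigma_\alpha+O(\zeta^{-1})$ is the critical value, and
\[
\wt\rho_\alpha=\rho_\alpha+m\theta+\tfrac12m(1-r),\qquad
C_\alpha=\sqrt{2\pi/r}\;g_\alpha^{\rho_\alpha+m\theta+m/2}e^{\sigma_\alpha}\neq0 .
\]
The degree of $\wt T_\alpha$ is $m(r+1)\le2mr$. The derivative in $x$ of the critical value is the saddle point $y$. Hence $\wt\lambda_\alpha=1/(v-\lambda_\alpha)$ if $r=1$, and $\wt\lambda_\alpha=0$ otherwise.

Formula (\ref{saddleinf}) makes sense for all $f\in\C((y^{-1}))^D$, and $xF_\alpha(g)=F_\alpha(V'g-\partial g)$ for all such $g$. For polynomial $g$ this gives
\begin{equation}\label{bracket}
F_\alpha[g]=F_\alpha\big((V'g)_-\big),\qquad (V'g)_-\in\Lambda_0 .
\end{equation}

\paragraph{Formal transforms at the points of $S$.}
Fix $b\in S$ and a row $\varphi_\beta$ of $\Phi$. Write $z=y-b$, $x=\zeta^{r_b}$ and
\[
\varphi_\beta f\,e^{U_b-V}=a(z)=\sum_{i\geq0}a_iz^i .
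\]

If $r_b\ge2$, the phase $xy-\sum_mt_{b,m}z^{-m}$ has a nondegenerate saddle at $z=g_b\zeta^{-1}(1+O(\zeta^{-1}))$, where $g_b^{r_b}=-(r_b-1)t_{b,r_b-1}$. Corrections to the Gaussian term have relative order $\zeta^{1-r_b}$. With a suitable constant $\wt\rho_b$, the expansion reads
\[
F_{b\beta}(f)=e^{\wt T_b}\zeta^{\wt\rho_b}I_b(a),\qquad
I_b(z^i)=C_b\,g_b^i\,\zeta^{-i-1}\big(1+O(\zeta^{-1})\big),\qquad C_b\ne0 .
\]
Here $\wt T_b$ is $bx$ plus lower positive powers of $\zeta$.

If $r_b=1$, we define
\[
F_{b\beta}(f)=e^{bx}x^{-\theta_b}I_b(a),\qquad I_b(a)=\sum_{i\ge0}(-1)^i(\theta_b+1)_i\,a_i\,x^{-i-1},
\]
with $(\cdot)_i$ the rising factorial. For $\Re\theta_b>-1$ this is, up to a constant, Watson's expansion of an integral starting at $b$. It therefore satisfies (\ref{T1})--(\ref{T3}). Coefficient by coefficient these identities are polynomial in $\theta_b$, so they hold for all $\theta_b$.

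In both cases $\wt\lambda=0$, which completes item 2. Moreover,
\begin{equation}\label{local}
I_b(a)=O(\zeta^{-1}),\qquad\text{and}\qquad I_b(a)=O(\zeta^{-r_b-1})\ \Longrightarrow\ a=O(z^{r_b}).
\end{equation}

\paragraph{The lattice condition.}
The rows $\varphi^{F_\alpha}$ and $\varphi^{F_{b\beta}}$ are the new formal solutions. Their ramification indices add up to $rD+qD=dD$. Let $\wt\iota$ be the associated map, and let $\mathcal L=\bigoplus\zeta^{-1}\C[[\zeta^{-1}]]$, summed over the new indices.

Identify a constant column in $\C^{dD}$ with a pair $(f^0,g)$, where $\deg f^0<r$ and $\deg g<q$. The row $\varphi^F$ takes the value $F(f^0)+F[g]$ on it. By (\ref{saddleinf}), (\ref{bracket}) and (\ref{local}), the components of $\wt\iota(f^0,g)$ are as follows.
\begin{itemize}
\item In the summand $\alpha$, it is $I_\alpha(\iota_\alpha f^0)+O(\zeta^{-1})$. This is $O(\zeta^{m_\alpha r-1})$, because $f^0\in y^r\Lambda_0$.
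\item In the summand $b\beta$, it is $x\,I_b(\varphi_\beta g\,e^{U_b-V})+O(\zeta^{-1})$. This is $O(\zeta^{r_b-1})$.
\end{itemize}
So $\wt\iota$ maps $\C^{dD}$ into $x\mathcal L$.

Suppose $\wt\iota(f^0,g)\in\mathcal L$. The summands $\alpha$ give $\iota_\alpha f^0=O(\eta^{-1})$ for all $\alpha$. Thus the polynomial $f^0$ lies in $\Lambda_0$, and is zero. The summands $b\beta$ and (\ref{local}) show that $\Phi g$ vanishes to order $r_b$ at each $b$. Since $\Phi$ is invertible, $B$ divides $g$, and so $g=0$.

Hence $\C^{dD}\to x\mathcal L/\mathcal L$ is injective. Both spaces have dimension $dD$, so it is bijective. Solving order by order in $x^{-1}$ gives condition (b) of Definition \ref{defbare}.

Finally, (\ref{saddleinf}) and (\ref{local}) give
\[
\wt\iota_0\wt f_i=c\,C_0\,(\gamma g_0)^i\zeta^i\big(1+O(\zeta^{-1})\big),
\]
while all other components of $\wt\iota\wt f_i$ are $O(\zeta^{-1})$. This proves condition (c) and item 3. \QED

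\subsection{Closedness of $\omega_0$}\label{appclosed}

The argument is that of \cite{JMU}; we check that it applies here. Since $\omega_0$ does not depend on $\varkappa$, we may take $\CC=0$, so that $\Psi_*=Z$.

At every $b\in S$, including those with $r_b=1$, we then have $Z=G\,e^{\bT_b}$ with $G$ holomorphic and invertible. For $r_b=1$, expanding $\tr\bA_*^2$ shows that the term in (\ref{JMUform}) is also given by (\ref{usual}). At infinity, $\Theta^0$ is built from the matrices of multiplication by $\delta T_\alpha(\zeta)$ and $\delta U$ in a basis of consecutive powers of $\zeta$. It is therefore polynomial in $x$. At finite points, $\Theta^0$ contains only negative powers of $x-b$.

Let $\delta_1,\delta_2$ be two coordinate derivatives in the times. At a given singular point put
\[
a=G^{-1}G',\qquad g_i=G^{-1}\delta_iG,\qquad \Theta_i=\delta_i\Xi\,\Xi^{-1}.
\]
Then $[\Theta_1,\Theta_2]=0$, $\delta_1\Theta_2=\delta_2\Theta_1$ and $\delta_ia=g_i'+[a,g_i]$. The contribution of this point to $\delta_1\omega_0(\delta_2)-\delta_2\omega_0(\delta_1)$ is thus
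\begin{equation}\label{curl}
-\res\tr\Big((g_1'+[a,g_1])\Theta_2-(g_2'+[a,g_2])\Theta_1\Big).
\end{equation}

Now insert $\bB_i=G(g_i+\Theta_i)G^{-1}$ into $\tr(\bB_1'\bB_2)$, where $\bB_i=\bB_*(\delta_i)$. The terms $g_1'g_2$, $[a,g_1]g_2$ and $\Theta_1'\Theta_2$ have no residue, and $\tr([a,\Theta_1]\Theta_2)=0$. After one integration by parts, the remaining terms show that (\ref{curl}) equals $-\res\tr(\bB_1'\bB_2)$. The function $\tr(\bB_1'\bB_2)$ is rational with poles only in $S\cup\{\infty\}$, so these residues add up to zero. \QED

\end{document}
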